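# A universal law for the disconnection time of discrete cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a large finite vertex-transitive graph of bounded degree and superlinear growth, and let $T_G$ be the time at which the trace of simple random walk disconnects $G\times\mathbb Z$. We prove that if $G$ has polynomial growth or is an expander, then $T_G/|G|^2$, divided by a deterministic factor of order one, converges in law. The limit does not depend on the base: it is the first time at which the maximal local time of Brownian motion reaches one. The main step is a sharp threshold for the vacant set of a finite range version of random interlacements.

## 1. Introduction

Let $G$ be a finite connected graph with $n$ vertices. The *disconnection time* $T_G$ is the number of steps after which the trace of simple random walk separates the two ends of $G\times\mathbb Z$. Dembo and Sznitman [7] proved that $T_G=n^{2+o(1)}$ for tori. Sznitman [24] asked how universal this behavior is, and obtained the same rough order for many other bases.

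Teixeira and Tykesson [27] name this problem as a motivation for studying random interlacements on general graphs. They prove that the interlacement set behaves differently on amenable and on nonamenable transitive graphs. We show that the law of $T_G$ is nevertheless the same, up to scale, at the two extremes of this dichotomy.

Throughout, $G$ runs through a sequence of vertex-transitive graphs of bounded degree with $n\to\infty$. We assume that for some fixed $c,\eta>0$ its balls satisfy
$$|B_G(\rho)|\ge \min(n,c\rho^{1+\eta})\qquad\text{for all }\rho>0. \tag{1.1}$$
This excludes nearly one-dimensional bases. We consider two classes.

* **(P)** For a fixed $D$, $|B_G(\rho)|\le\rho^D$ whenever $\rho\ge\exp((\log n)^{1/50})$.
* **(E)** Every $A\subset G$ with $|A|\le n/2$ has at least $(\log n)^{-1/3}|A|$ neighbors outside $A$.

The first contains all families of polynomial growth, such as the Heisenberg groups modulo $N$ and tori of fixed dimension with unequal sides. The second contains all expanders.

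Let $d$ be the degree of $G\times\mathbb Z$. Let $\zeta$ be the first time at which the supremum over space of the local time of standard Brownian motion equals $1$. Our main result is that, under (P) or (E), there are numbers $u_G$, bounded away from $0$ and $\infty$, such that
$$\frac{T_G}{2d\,u_G^2\,n^2}\ \text{ converges in law to }\zeta; \tag{1.2}$$
see Theorem 7.3. The number $u_G$ is a percolation threshold, defined in (2.5).

To our knowledge, a limit law was previously available only for the tori $(\mathbb Z/N\mathbb Z)^k$, $k\ge2$. For these, Sznitman [25] proved the sharp upper bound. Li, Liu and Wang [19] proved the matching lower bound, using the sharpness theorem of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira [9] on $\mathbb Z^{k+1}$. For general bases, Windisch [28] identified the local picture left by the walk. We do not use [9]. We do not treat all transitive bases, and we do not identify $u_G$ with the critical level of an infinite graph; see Remark 7.4.

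We now outline the proof. We first trap the trace of the walk between two Poisson clouds of trajectories of polylogarithmic length. The local time of the vertical coordinate varies over heights of order $n$, so we need to show that
$$\text{vacant crossings of heights } n/\log n \text{ and } n\log n \text{ disappear at the same intensity;} \tag{1.3}$$
see Theorem 2.3. For expanders this follows by sprinkling. Under (P) there are two obstacles.

The first is that a single trajectory can have a very unlikely shape, so the usual influence inequalities give nothing. In Lemma 5.1 we cut such a trajectory into two in many different ways, and this yields an isoperimetric inequality.

The second is that the trajectories which bound a vacant cluster extend far from it, so local modifications are too expensive. We replace these by a correlation inequality, Lemma 2.2.

Section 2 fixes the notation and Section 3 contains the coupling. Section 4 proves (1.3) for expanders, and Sections 5 and 6 prove it under (P). Section 7 bounds $u_G$ and deduces (1.2). One estimate is deferred to the Appendix.

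Constants $c,C$ may change from line to line. They depend only on the constants in our assumptions and on parameters that stay fixed as $n\to\infty$. We always assume that $n$ is large, and we omit integer parts where they do not matter.

## 2. Notation and definitions

Write $\ell=\log n$. A quantity is *negligible* if it is $O(n^{-k})$ for every $k$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

The height of $x\in G\times\mathbb Z$ is $z(x)$, and a *level* is a set of constant height. We fix a vertex $o$ of height $0$. Balls $B(x,\rho)$ are taken in the cylinder. Let $X$ be the continuous time walk which crosses each edge at rate one, with law $P_x$ and symmetric kernel $p_t$. Its two coordinates are independent.

**Lemma 2.1.** *There is $\alpha\in(0,1/8)$ such that, with $t_*=n^{2-4\alpha}$,*
$$p_t(x,y)\le Ct^{-1-\alpha}\qquad\text{for }t\le 2t_*. \tag{2.1}$$
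*Moreover, uniformly for $t\in[t_*/2,2t_*]$ and $|z(x)-z(x')|\le \ell^C$,*
$$p_t(y,x')=(1+o(1))p_t(y,x)+\text{negligible}. \tag{2.2}$$

*Proof.* Let $f=p_t^G(x,\cdot)$ be the kernel on the base, and put $a=f(x)-1/n$. By spectral decomposition, $f$ has Dirichlet energy at most $a/(2t)$. Hence $f\ge 1/n+a/2$ on the ball of radius $at/2$. This ball is not all of $G$, and it has at most $2/a$ points. By (1.1), $a\le Ct^{-1/2-8\alpha}$, where $8\alpha=\eta/(4+2\eta)$.

In particular $a\le1/(2n)$ at a time of order $n^{2-8\alpha}$, so the spectral gap is at least $cn^{8\alpha-2}$. Thus $p^G_t-1/n$ is negligible for $t\ge t_*/2$. Both claims now follow from the local limit theorem on $\mathbb Z$. ∎

Fix the scales
$$s=\ell^{20/\alpha},\qquad b=\ell^7s,\qquad L=\ell b,\qquad R=\ell^2L .$$
Let $\bar\nu$ be the measure $L^{-1}\sum_xP_x$ on paths stopped at an independent exponential time of mean $L$. This is the intensity of Bowen's finitary interlacements [4]. With $g(x,y)=\int_0^\infty e^{-t/L}p_t(x,y)\,dt$, Lemma 2.1 gives
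$$\bar\nu[w\text{ visits }x]=1/g(x,x)\in[c,C]. \tag{2.3}$$
Paths with more than $R/2$ steps which meet a given set of polynomial size have negligible mass.

Let $\nu$ be the restriction of $\bar\nu$ to paths with at most $R$ steps, regarded as discrete paths. Under $\mathbb P_v$, let $\omega$ be a Poisson process of intensity $v\nu$. Intensities always range over a fixed compact subset of $(0,\infty)$. A vertex is *vacant* if no path of $\omega$ visits it, and $\leftrightarrow$ denotes connection by a path of vacant vertices. Monotonicity of events refers to $\omega$, so connection events are decreasing.

For a decreasing event $A$ and a set of paths $\mathcal W$, put
$$D_v(A;\mathcal W)=\int_{\mathcal W}\mathbb P_v[\omega\in A,\ \omega+w\notin A]\,\nu(dw).$$
We omit $\mathcal W$ when it contains all paths. We use the Mecke formula and the FKG inequality freely, as well as the Russo formula and the Poincaré inequality (see [17] for all four):
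$$D_v(A)=-\partial_v\mathbb P_v[A],\qquad \mathbb E_v\operatorname{Var}(1_A\mid\omega|_{\mathcal W^c})\le vD_v(A;\mathcal W). \tag{2.4}$$
Let $\mathcal W_S$ be the set of paths which meet $S$.

**Lemma 2.2.** *Let $A,A_1,A_2$ be decreasing events with $A_1\cap A_2\subset A$. If $A_2$ depends only on the paths which meet a finite set $S$, then*
$$\mathbb P_v[A_1\setminus A]\le 2v\,D_v(A;\mathcal W_S)/\mathbb P_v[A_2].$$

*Proof.* Condition on the paths avoiding $S$, and let $p$ and $p_1$ be the conditional probabilities of $A$ and $A_1$. By FKG, $p\ge p_1\mathbb P_v[A_2]$. Thus $\min(p_1,1-p)\le 2p(1-p)/\mathbb P_v[A_2]$, and (2.4) applies. ∎

Let $\mathrm{Cr}(H)$ be the event that levels $0$ and $H$ are connected. Define
$$u_G=\inf\{v:\mathbb P_v[\mathrm{Cr}(n/\ell)]\le1/\ell\}. \tag{2.5}$$

**Theorem 2.3.** *Assume* (P) *or* (E), *and fix $u>u'>0$. If $\mathbb P_u[\mathrm{Cr}(n/\ell)]\ge1/\ell$, then*
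$$\mathbb P_{u'}[\mathrm{Cr}(n\ell)]\ge1-\exp(-\ell^{1/10}).$$

## 3. Domination by killed trajectories

Start $X$ at $o$. Let $n^2\hat T$ be its disconnection time. Let $\mathsf L_t(z)$ be $1/n$ times the time it spends at level $z$ before time $tn^2$.

**Proposition 3.1.** *Fix $t,u>\varepsilon>0$, and let $I\subset[-n^2,n^2]$ be an interval of length at least $2n/\ell$. Then*
$$P_o\big[\hat T\le t,\ \max_z\mathsf L_{t+\varepsilon}(z)\le u-\varepsilon\big]\le CL\,\mathbb P_u[\mathrm{Cr}(n\ell)^c]+o(1), \tag{3.1}$$
$$P_o\big[\hat T> t,\ \min_{z\in I}\mathsf L_{t-\varepsilon}(z)\ge u+\varepsilon\big]\le \mathbb P_u[\mathrm{Cr}(n/\ell)]+o(1). \tag{3.2}$$

Couplings of long and short trajectories on $\mathbb Z^k$ were developed in [10]. We apply the soft local times of Popov and Teixeira [22] to overlapping pieces of the walk.

Write $A\approx B$ for $A=(1+o(1))B+o(1)$, with deterministic uniform error bounds.

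**Lemma 3.2.** *The following hold w.o.p., simultaneously for all $J\le n^3$.*

(a) *If $A_j\ge0$ are adapted to $(\mathcal G_j)$, and $E[A_j;A_j>\ell^{-3}\mid\mathcal G_{j-1}]$ is uniformly negligible, then $\sum_{j\le J}A_j\approx\sum_{j\le J}E[A_j\mid\mathcal G_{j-1}]$.*

(b) *If $Y$ is a Markov chain with kernel $Q$, and $f\ge0$ satisfies $F:=\sum_{k<m}Q^kf\le\ell^{-3}$, then $\sum_{j<J}f(Y_j)\approx\sum_{j<J}Q^mf(Y_j)$.*

*Proof.* Let $\theta=\pm\ell^{5/2}$. A positive martingale of bounded mean stays below $e^{\ell^2}$ w.o.p. For (a), truncate $A_j$ at $\ell^{-3}$ and apply this to $\prod_j e^{\theta A_j}/E[e^{\theta A_j}\mid\mathcal G_{j-1}]$. For (b), apply it to
$$(1+\theta F(Y_J))\prod_{j<J}\frac{1+\theta F(Y_j)}{1+\theta QF(Y_j)} .$$
The logarithm of the $j$th factor is $(1+O(\ell^{-1/2}))\,\theta\,(f-Q^mf)(Y_j)$. ∎

*Proof of Proposition 3.1.* A *piece* is a walk consisting of an initial zone of duration $b$, a core of exponential duration with mean $L$, and a final zone of duration $b$. Let $\nu^\sharp$ be the measure $L^{-1}\sum_xP_x$ on pieces. Then $\nu^\sharp\le e^{2b/L}\bar\nu$, and the image of $\nu^\sharp$ under taking cores is $\bar\nu$. Let $m_w^-$ and $m_w^+$ be the normalized occupation measures of the initial and final zones of $w$.

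*The chain of pieces.* Put $Y_0=o$. Given $Y_j$, choose a uniform time in $[0,b]$ and generate a piece $w_j$ which is at $Y_j$ at that time, by running walks forward and backward. Let $Y_{j+1}$ be the position of $w_j$ at a uniform time in its final zone.

The segments of the $w_j$ from $Y_j$ to $Y_{j+1}$ concatenate to a copy of $X$, and each segment contains the core of its piece. Their durations are i.i.d. with mean $L+b$. Let $Q$ be the kernel of $(Y_j)$. The chain $(w_j)$ has transition density $L\langle m_w^+,m_{w'}^-\rangle$ with respect to $\nu^\sharp(dw')$.

We use the following consequence of [22, Section 4]. The chain can be coupled with i.i.d. standard exponentials $\xi_j$, independent of the chain, and with a Poisson process $\Pi$ of labeled pieces, of intensity $\nu^\sharp\otimes dv$ and independent of $w_0$. Put
$$\rho_J=L\sum_{j=1}^J\xi_j\,m^+_{w_{j-1}},\qquad G_J(w)=\langle\rho_J,m_w^-\rangle .$$
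In this coupling, the points of $\Pi$ below the graph of $G_J$ are exactly $(w_j,G_j(w_j))$, $1\le j\le J$. Given $w_0$ and $(w_j,\xi_j)_{1\le j\le J}$, the other points form a Poisson process above that graph.

*The size of $\rho_J$.* Let $f_x=s^{-1}\int_0^sp_t(x,\cdot)\,dt$. Let $\lambda_J(z)$ be $1/n$ times the time spent at level $z$ by the first $J$ segments. We claim that w.o.p.
$$\langle\rho_J,f_x\rangle\approx\lambda_J(z(x))\qquad\text{for all }J\le n^3,\ |z(x)|\le n^4. \tag{3.3}$$
By (2.1),
$$\sup_yE_y\int_0^{2t_*}f_x(X_t)\,dt\le Cs^{-\alpha}=C\ell^{-20}. \tag{3.4}$$
By the Markov property, the integral of $f_x$ over a zone therefore has an exponential tail on the scale $\ell^{-20}$. So Lemma 3.2(a) applies to both sides of (3.3). It compares them with $\sum_{j<J}f(Y_j)$ and $\sum_{j<J}f'(Y_j)$, where $f=LQf_x$, and $nf'(y)$ is the expected time that a segment from $y$ spends at level $z(x)$.

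Take $m=t_*/L$. The total duration of $m$ segments lies in $[t_*/2,2t_*]$ w.o.p. The renewal density of the durations is at most $1/L$, because each contains an exponential summand of mean $L$. Hence $\sum_{k<m}Q^kf\le C\ell^{-20}$ by (3.4). Also $\sum_{k<m}Q^kf'\le C\sqrt{t_*}/n$. So Lemma 3.2(b) replaces $f$ and $f'$ by $Q^mf$ and $Q^mf'$.

Both $f$ and $f'$ have total mass $(1+o(1))L$. All but a negligible part of it lies within vertical distance $R$ of $x$. By (2.2), both $Q^mf(y)$ and $Q^mf'(y)$ equal $(1+o(1))LQ^m(y,x)$, up to a negligible term. This proves (3.3).

*The size of $G_J$.* Fix $\rho_J$, and suppose that $\langle\rho_J,f_x\rangle\le\ell$ for $|z(x)|\le n^4$. Cut the integral $b^{-1}\int\rho_J$ along an independent walk into time intervals of length $s$. An interval starting at $x$ has conditional mean $\ell^{-7}\langle\rho_J,f_x\rangle$, and an exponential tail on the scale $\ell^{-6}$.

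By Lemma 3.2(a), w.o.p. the integral over a time $b$ lies, up to $\approx$, between the extreme values of $\langle\rho_J,f_x\rangle$ within distance $R$ of the starting point. The same holds for two walks from the same point with total duration $b$.

*Proof of* (3.1). Take $J=(t+\varepsilon/2)n^2/L$. Apply the last observation to each $w_j$, given $\rho_j$ and $Y_j$. On the event in (3.1), w.o.p. all labels $G_j(w_j)$, $j\le J$, are below $u-2\varepsilon/3$. With probability $1-o(1)$, the walk stays at heights smaller than $n\ell/3$ in absolute value. If it disconnects the cylinder, then $w_0$ and the pieces with labels below $u-2\varepsilon/3$ together block a fixed slab of height $n\ell$.

The law of $w_0$ has density at most $L$ with respect to $\nu^\sharp$. So an independent Poisson process of intensity $\varepsilon\nu^\sharp/3$ can be coupled to contain $w_0$ on an independent event of probability at least $c/L$. Finally $(u-\varepsilon/3)\nu^\sharp\le u\bar\nu$, and (3.1) follows.

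*Proof of* (3.2). Take $J=(t-\varepsilon/2)n^2/L$, and a slab of height $n/\ell$ in the middle of $I$. With probability $1-o(1)$ we have $\max\lambda_J\le\ell/2$. On the event in (3.2), the pieces $w$ which meet the slab and have $G_J(w)<u$ then have negligible $\nu^\sharp$-mass. So w.o.p. every piece of $\Pi$ with label below $u$ which meets the slab has been used. Its core is then covered by the walk before time $tn^2$. This gives (3.2). ∎

## 4. Long arms and the expander case

In Sections 4 and 6 we assume the hypothesis of Theorem 2.3, and we put $\varepsilon=(u-u')/6$. An *arm of length $t$* from $x$ is a vacant path from $x$ to level $z(x)+t$ which does not go below level $z(x)-t$. Set
$$r=n/(R\ell^4),\qquad\delta=1/(R\ell^2).$$
The next lemma uses neither (P) nor (E). Its proof follows the method of [11].

**Lemma 4.1.** *For $v\le u-\varepsilon$ and $t\le r$, each vertex has an arm of length $t$ with probability at least $\delta$.*

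*Proof.* Put $H=n/\ell$. Let $A$ be the event that $o$ is connected to level $H$ inside $G\times[0,H]$. Then $\mathbb P_u[A]\ge1/(n\ell)$, and $\mathbb P_v[A]\le1-c$ by (2.3). Let $\theta$ be the $\mathbb P_{u-\varepsilon}$-probability that $o$ is connected to one of the levels $\pm r$.

The event $A$ is a function of the independent indicators $1\{w\in\omega\}$. To determine it, choose a uniform level of the slab and explore the vacant clusters of the slab which meet it. A vertex is tested by querying all paths through it. For $v\ge u-\varepsilon$, a given path is queried with probability at most
$$q=(R+1)\big((2r+3)/H+d\theta\big).$$
The OSSS inequality [21] bounds the variance of $1_A$ by $q$ times the sum, over all variables, of the probability that resampling that variable changes $1_A$. Thus $c\,\mathbb P_v[A]\le qD_v(A)$. Integration over $[u-\varepsilon,u]$ gives $q\ge c/\ell$, whence $\theta\ge c/(R\ell)$. Reflection symmetry finishes the proof. ∎

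*Proof of Theorem 2.3 under* (E). We adapt the sprinkling argument of Alon, Benjamini and Stacey [2].

Force each vertex to be vacant independently with probability $p\le1/2$. Condition on the forced vertices, and apply Lemma 2.2 with $A_2=\{x\text{ is vacant}\}$ and $A_1$ the event that forcing $x$ yields a crossing. Summing over $x$, we find that the $p$-derivative of a crossing probability is at most $CR$ times the absolute value of its $v$-derivative. It therefore suffices to produce the crossing w.o.p. at intensity $u-\varepsilon$, after two independent rounds of forcing with probability $q=c/R$.

Let $\varphi=\ell^{-1/3}$ and $\theta<1/2$, and take two subsets of $G$ of size at least $\theta n$. By (E), they remain within distance $C\varphi^{-1}\log(1/\theta)$ after the removal of any $\varphi\theta n/4$ vertices. Choose disjoint connecting paths greedily. It follows that one round fails to join two such subsets of a level with probability at most
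$$e^{-\gamma(\theta)n},\qquad\text{where }\gamma(\theta)=q^{C\varphi^{-1}\log(1/\theta)}.$$
Put $\theta_1=\delta^2/20$, $\theta_0=\gamma(\theta_1)/100$, $h=10/\gamma(\theta_0)$ and $m=n^{1/10}$. Then $h=n^{o(1)}$.

Call a vacant cluster of $\omega$, and each of its vertices, *big* if the cluster has at least $m$ vertices. By Lemma 4.1 and FKG, a vertex and its upper neighbor are both big with probability at least $\delta^2$. The number of such pairs on a level depends on a set of paths of mass $O(nm)$, and one path changes it by $O(Rm)$. By the Bennett inequality for the martingale which reveals $\omega$, w.o.p.
$$\text{every level between }0\text{ and }n\ell\text{ carries at least }\delta^2n/2\text{ such pairs.} \tag{4.1}$$

*First round.* At most $5n$ big clusters meet a given slab of $3h$ levels. Given a two-coloring of these clusters, call a level *split* if it contains at least $\theta_0n$ vertices of each color. By a union bound, w.o.p. the first round joins the two colors in every coloring with at least $h$ split levels. This holds simultaneously for all slabs at heights in $[-n^2,n^2]$.

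Call a level *dominated* if, after this round, one cluster contains all but $6\theta_0n$ of its big vertices. If a level is not dominated, then the new clusters can be divided into two groups, each having at least $2\theta_0n$ big vertices on it. A uniform coloring of the new clusters then splits the level with probability at least $1/2$. Consequently, among any $3h$ consecutive levels at least one is dominated.

Fix two consecutive levels, and take the nearest dominated levels above and below them. A big cluster which meets the fixed levels either meets one of these dominated levels or lies between them. So the big vertices of the fixed levels belong to at most
$$2+12\theta_0n+7hn/m\le13\theta_0n$$
of the new clusters.

*Second round.* The quantity $2^{13\theta_0n}e^{-\gamma(\theta_1)n}$ is negligible. So w.o.p., on every level, the second round joins any two complementary groups of clusters which both have at least $\theta_1n$ big vertices there. One cluster then contains all but $3\theta_1n$ big vertices of the level. By (4.1), this cluster is the same for consecutive levels, and it provides the crossing. ∎

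## 5. A sharp threshold inequality

Divide the cylinder into *blocks* of $R$ consecutive levels, and assign each path to the block in which it starts. Put $\mathrm H(p)=-p\log p-(1-p)\log(1-p)$.

**Lemma 5.1.** *Let $\mu$ be the restriction of $v\nu$ to one block, and $\mu'$ its restriction to the five blocks centered at that one. Let $\omega$ be Poisson with intensity $\mu$, and let $\mathcal E$ be an increasing property of the set of visited vertices. Put*
$$p=P[\omega\in\mathcal E],\qquad a(S)=\mu'\{w:S+w\in\mathcal E\},\qquad \mathcal J=E[a(\omega);\,\omega\notin\mathcal E].$$
*Then $\mathrm H(p)\le C\ell^{7/8}\mathcal J+n^{-9}$.*

*Proof.* We may assume $0<p<1$. Give the paths independent uniform labels in $[0,1]$, and let $\omega_t$ consist of those with label at most $t$. Let $M_t$ be the conditional probability of $\mathcal E$ given $\omega_t$. Let $r_t(w)\ge1$ be the factor by which $M$ would jump if $w$ arrived at time $t$. On $\mathcal E$,
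$$\log(1/p)=\sum_{w\in\omega}\log r_{t_w}(w)-\int_0^1\!\!\int(r_t-1)\,d\mu\,dt, \tag{5.1}$$
where $t_w$ is the label of $w$. Under $\mathbf Q=P[\,\cdot\mid\mathcal E]$, the double integral has mean at most $\mathcal J/p$.

The same identity holds for $\mathcal E^c$, with jump factors at most one. It gives $(1-p)\log\frac1{1-p}\le\mathcal J$, which proves the lemma for $p\ge e^{-\sqrt\ell}$. The case $p\le n^{-10}$ is trivial. For the remaining values of $p$, put $k=\ell^{1/8}$. It suffices to derive a contradiction from $\mathcal J\le kp$.

*Step 1: some pivotal path is hard to replace.* Call $w\in\omega$ *pivotal* if $\omega\in\mathcal E$ and $\omega-w\notin\mathcal E$. Let $N(\omega)$ be the number of pivotal paths. By the Mecke formula, both $N$ and $\sum_{w\in\omega}(1-1/r_{t_w}(w))$ have $\mathbf Q$-mean at most $k$. So with $\mathbf Q$-probability at least $1/2$,
$$N\le8k,\qquad\sum_{w\in\omega}(1-1/r_{t_w}(w))\le4k,\qquad\inf_tM_t\ge p/8 .$$
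We have $\log r\le(1-1/r)(1+\log r)$ for $r\ge1$. By (5.1), on this event some $w\in\omega$ satisfies $r_{t_w}(w)\ge e^{2\kappa}$, where $\kappa=\ell^{3/8}/10$.

Let $B_t=\{w:r_t(w)\ge e^{2\kappa}\}$ if $M_{t-}\ge p/8$, and $B_t=\varnothing$ otherwise. Given $\omega_t$, the number of later arrivals in $B_t$ is Poisson with mean $m=(1-t)\mu(B_t)$. Conditioned also on $\mathcal E$, its mean is at least $me^{2\kappa}$ by the Mecke formula, and at most $2m+\log(8/p)$ by Jensen's inequality. Hence $m\le C\ell e^{-2\kappa}$. Since $\mu$ has mass at most $n^2$,
$$\int_0^1\mu(B_t)\,dt\le C\ell^2e^{-2\kappa}.$$
The event that $\omega\in\mathcal E$ or $a(\omega)>e^{-\kappa}$ has probability at most $p(1+ke^\kappa)$. By the Mecke formula, the $\mathbf Q$-probability that $\omega-w$ lies in this event for some $w\in\omega$ with $w\in B_{t_w}$ is $o(1)$.

So with $\mathbf Q$-probability at least $1/3$, we have $N\le8k$ and there is a pivotal $w$ with $a(\omega-w)\le e^{-\kappa}$. For $S\notin\mathcal E$, put
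$$a'(S)=\mu\{w:S+w\in\mathcal E,\ N(S+w)\le8k\}.$$
Call $S$ *good* if $n^{-11}\le a'(S)\le a(S)\le\min(12k\,a'(S),e^{-\kappa})$. The configurations with $a'<a/(12k)$ or $a'<n^{-11}$ contribute at most $p/12+n^{-11}$ to the mean of $a'$. Therefore
$$E[a'(\omega);\ \omega\text{ is good}]\ge p/5. \tag{5.2}$$

*Step 2: cutting that path into two.* Fix a good $S$, and write $a,a'$ for $a(S),a'(S)$. Call a set of vertices *useful* if adding it to the trace of $S$ produces $\mathcal E$, and leaves fewer than $8k$ paths of $S$ pivotal. Supersets of useful sets are useful.

Run a killed walk from the block, under $v\bar\nu$. Let $Z_j$ be the conditional probability, after $j$ steps, that the range of its first $R/2$ steps is useful. Then $Z_0\le CLa'$, and the integral of $Z_0$ is at least $a'/2$. A step multiplies $Z$ by at most $K=d+1$, and killing does not increase it.

There are at least $c\kappa$ integers $i$ for which $\theta_i=K^{-3i}$ lies in $[e^{-\kappa/2},e^{-\kappa/4}]$. Let $\sigma_i$ be the first time at which $Z\ge\theta_i$. By optional stopping, the disjoint sets $\{\sigma_i<\infty=\sigma_{i-1}\}$ have mass at least $ca'/\theta_i$. Discard the paths $w'$ with more than $R$ steps or with $S+w'\in\mathcal E$. Since $a\le12ka'$, a set of $\mu$-mass at least $ca'/\theta_i$ remains.

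Take $w'$ in this set, and let $x=w'(\sigma_i)$. Consider the paths $w''$ through $x$ whose continuation after the first visit to $x$ completes $w'[0,\sigma_i]$ to a useful set. By (2.3) and the Markov property, they have $\mu'$-mass at least $c\theta_i$. This remains true after discarding those with $S+w''\in\mathcal E$, because $a\le e^{-\kappa}$.

Summing over $i$, we obtain pairs $(w',w'')$ of total mass at least $c\kappa a'$ such that:

* both $w'$ and $w''$ are pivotal in $S+w'+w''$;
* at most $8k$ paths of $S+w'$ are pivotal in it.

Average over $S$, and apply the Mecke formula to $w'$. Given $S+w'$ and $w''$, there are at most $8k$ choices of $w'$. With (5.2), this gives $c\kappa p\le8k\mathcal J\le8k^2p$. That is impossible, since $k^2=\ell^{1/4}$. ∎

The next inequality is essentially Keller's [15] refinement of the theorem of Bourgain, Kahn, Kalai, Katznelson and Linial. We recall its proof.

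**Lemma 5.2.** *Let $A$ be an event which depends on finitely many independent variables. Let $p_i$ be its probability given all variables except the $i$th, and put $I_i=E\min(p_i,1-p_i)$. Then*
$$\sum_iE\,\mathrm H(p_i)\ge c\operatorname{Var}(1_A)\log(1/\max_iI_i).$$

*Proof.* Take the variables uniform on $[0,1]$, and rearrange $A$ monotonically in each coordinate in turn. Each rearrangement preserves $p_i$ for its own coordinate, and increases the other $p_i$ in convex order. So it increases neither $E\,\mathrm H(p_i)$ nor $I_i$.

Now expand the variables in binary. The digits of the $i$th variable have influences at most $2I_i$, with sum at most $CE\,\mathrm H(p_i)$. Apply Talagrand's inequality [26] for fair bits, $\operatorname{Var}\le C\sum\mathrm{Inf}/\log(e/\mathrm{Inf})$. ∎

**Proposition 5.3.** *Fix $v_1>\varepsilon>0$. Let $A$ be a decreasing event determined by the vacant set at heights in $[-n^2,n^2]$, with $\mathbb P_{v_1}[A]\ge\exp(-\ell^{1/20})$. Let $S$ consist of $n^{1/4}$ vertices of distinct heights. For $x\in S$, let $A_x$ be the image of $A$ under an element of $\operatorname{Aut}(G)\times\mathbb Z$ which sends $o$ to $x$. Then*
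$$\mathbb P_{v_1-\varepsilon}\Big[\bigcup_{x\in S}A_x\Big]\ge1-\exp(-\ell^{1/10}).$$

*Proof.* Suppose not. Let $\Phi=\sum_{x\in S}1_{A_x}$ and $m=\frac12|S|\exp(-\ell^{1/20})$. Put $f_j(v)=\mathbb P_v[\Phi\ge j]$. For $1\le j\le m$ and $v\in[v_1-\varepsilon,v_1]$,
$$f_j(v)(1-f_j(v))\ge\exp(-2\ell^{1/10}). \tag{5.3}$$
Let $I_i^j(v)$ be the quantity of Lemma 5.2 for the event $\{\Phi\ge j\}$ and the $i$th block. The sum $\sum_jI_i^j$ is at most the mean absolute change of $\Phi$ when this block is resampled. The heights in $S$ are distinct, so (2.4) and invariance bound this change by $CR\,D_v(A)$. Also $|I^j_i-I_i^{j'}|\le|f_j-f_{j'}|$. Averaging over $\sqrt m$ consecutive indices gives
$$\max_iI_i^j\le CR\,D_v(A)/\sqrt m+f_j-f_{j+\sqrt m}.$$
Hence some $j\le m$ satisfies $\int_{v_1-\varepsilon}^{v_1}\max_iI_i^j\,dv\le n^{-1/9}$. For this $j$, we have $\max_iI^j_i\le n^{-1/18}$ outside a set of intensities of measure $o(1)$. At these intensities, Lemmas 5.1 and 5.2 give
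$$c\ell f_j(1-f_j)\le C\ell^{7/8}|f_j'|+n^{-6}.$$
So $\log(f_j/(1-f_j))$ changes by at least $c\ell^{1/8}$ over the interval, which contradicts (5.3). ∎

## 6. The polynomial case

Assume (P), and put $\Lambda=\exp(\ell^{1/50})$.

### 6.1. Local connections

The following argument by induction on distance is in the spirit of the two-arm estimates of [1, 5].

**Lemma 6.1.** *There is $\rho\in[\Lambda,\Lambda^C]$ such that, for $v\le u-2\varepsilon$ and all $x,y$ at distance at most $R+2$,*
$$\mathbb P_v[x\leftrightarrow y\text{ in }B(x,\rho)]\ge\delta^2/2. \tag{6.1}$$

*Proof.* For neighbors, (6.1) holds with $\rho=\Lambda$. Suppose it holds up to distance $j\le R+2$, at an intensity $v\le u-\varepsilon$. We prove it up to distance $j\ell^{1/100}$, with $\rho$ replaced by $\rho^C$ and $v$ by $v-\varepsilon'$, for any fixed $\varepsilon'>0$. A bounded number of such steps proves the lemma.

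By FKG, a pair $x,y$ within the new distance is connected in $B(x,2\rho)$ with probability at least $1/\Lambda$. Let $a$ be a large constant. By (P), there is $\rho'\in[\rho^a,\rho^{2a}]$ such that $U=B(o,\rho')$ satisfies $|U|\le\rho|B(o,\rho'/2)|$. Put $m=\rho'/8$.

Call $w\in\omega$ *merging* if its removal joins two vacant clusters of $U$ of size at least $m$. Let $K_x$ be the vacant cluster of $x$ in $U$, which is empty if $x$ is occupied. The function $\sum_{x\in U}1/\max(m,|K_x|)$ is increasing and takes values in $[0,|U|/m]$. It drops by at least one when a merging path is removed. By the Russo formula, at some intensity in $[v-\varepsilon',v]$ the mean number of merging paths is at most $C|U|/m$. We work at this intensity.

Let $x\in B(o,\rho'/2)$. Let $\mathcal B_{x,y}$ be the event that $x$ and $y$ are each connected to distance $\rho'/4$, but are not connected to each other in $U$. On this event they are connected in $U$ to points $x_1,y_1$ at distance $4\rho+1$ from $x$, whose clusters in $U\setminus B(x,4\rho)$ have size at least $m$.

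For fixed $x_1,y_1$, this size condition does not involve paths which meet $S=B(x,2\rho)$. Apply Lemma 2.2 with the following events:

* $A$ is the size condition, together with $x_1\leftrightarrow y_1$ in $U$;
* $A_1$ is the size condition, together with $x\leftrightarrow x_1$ and $y\leftrightarrow y_1$ in $U$;
* $A_2=\{x\leftrightarrow y\text{ in }S\}$.

Summing over $x_1,y_1$ and using the Mecke formula, we get
$$\mathbb P[\mathcal B_{x,y}]\le\rho^C\,\mathbb E[\#\text{ merging paths which meet }S].$$
Now average over automorphic copies of the pair, one for each $x\in B(o,\rho'/2)$. Some copy has $\mathbb P[\mathcal B_{x,y}]\le\rho^{C}/m$, with $C$ independent of $a$. For large $a$ this is at most $\delta^2/2$.

By Lemma 4.1 and FKG, both vertices are connected to distance $\rho'/4$ with probability at least $\delta^2$. So (6.1) holds for the pair, with radius $2\rho'$. ∎

### 6.2. Contacts

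Fix a depth $f\ge4\rho$, and work in the half-cylinder $\{z\ge-f\}$, at intensities $v\le u-2\varepsilon$. Let $K$ be the vacant cluster of $o$, which is a.s. finite. Let $C^f_t$ be the event that $K$ meets $\{z\ge t\}$.

When $C^f_t$ fails, a *contact* is a pair $x,y$ at distance at most $R+2$ such that $x\in K$, $y\leftrightarrow\{z\ge t\}$ and $z(y)\ge-f+2\rho$. Apply Lemmas 2.2 and 6.1 to each pair, and use (P) to bound the number of pairs charged to each path. This gives
$$\mathbb E_v[\#\text{ contacts}]\le\Lambda^{C_0}D_v(C_t^f) \tag{6.2}$$
for a constant $C_0$.

We find contacts by a variant of the resampling argument of Grimmett and Marstrand [13]. Given a set of paths $\mathcal W$, obtain $\omega'$ from $\omega$ by resampling the paths of $\mathcal W$ which meet $o$, $K$ or a neighbor of $K$. The other paths play no role in determining $K$. Hence
$$\omega'|_{\mathcal W}\text{ is a Poisson process independent of }(K,\omega|_{\mathcal W^c}). \tag{6.3}$$

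**Lemma 6.2.** *Suppose that $C^f_t$ fails, and that an $\omega'$-vacant path in $\{z\ge-f+2\rho\}$ leads from $K$ to level $t+2R+2$. Then there is a contact $(x,y)$ such that $y$ is within distance $R+1$ of the starting point of a path of $\mathcal W$.*

*Proof.* The given path is not $\omega$-vacant. Its last $\omega$-occupied vertex lies on a path that was resampled, so it is within distance $R+1$ of $K$. In particular it is not the endpoint. Let $y$ be the next vertex. ∎

### 6.3. Proof of Theorem 2.3 under (P)

Put $k=\Lambda^{C_0+1}$ and $h=r/(24k)$.

*Step 1: long arms which descend little.* Take $f=h$ and $h\le t\le 4r/5$, and let $\mathcal W$ contain all paths. On $C^h_t\setminus C^h_{2t}$, choose a vertex of $K$ at level $t$. By (6.3) and Lemma 4.1, it has an $\omega'$-arm of length $t+2R+2$ with probability at least $\delta$. Lemma 6.2 and (6.2) give
$$\delta\big(\mathbb P_v[C^h_t]-\mathbb P_v[C^h_{2t}]\big)\le\Lambda^{C_0}D_v(C^h_{2t}).$$
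Integrating over an interval of length $1/\ell$ yields
$$\mathbb P_{v-1/\ell}[C^h_{2t}]\ge\Lambda^{-C_0-1}\,\mathbb P_v[C^h_t].$$
Start from $\mathbb P_{u-2\varepsilon}[C^h_h]\ge\delta$, and double $t$ a total of $O(\log\Lambda)$ times. We obtain
$$\mathbb P_{u-3\varepsilon}[C^h_{4r/5}]\ge\exp(-C\ell^{1/25}).$$
Put $\beta=\exp(-\ell^{1/10})$. By Proposition 5.3, for $v\le u-4\varepsilon$ and any $n^{1/4}$ vertices of distinct heights,
$$\text{a translate of }C^h_{4r/5}\text{ occurs at one of them with probability at least }1-\beta. \tag{6.4}$$

*Step 2: a tall cluster rarely stops.* Now take $f=r$, $t\ge r/4$ and $t'=t+r/4$. For $1\le i\le k$ put $a_i=t-6ih$. Let $\mathcal W_i$ consist of the paths which start at heights in $[a_i,a_i+5h)$, and construct $\omega'$ with $\mathcal W=\mathcal W_i$.

On $C^r_t$, consider the component of $o$ in $K\cap\{z\le a_i+3h\}$. By a fixed rule, select in it a set $S_i$ of $n^{1/4}$ vertices of distinct heights, all at least $a_i+2h$. The set $S_i$ is a function of $K$, and it does not depend on paths starting at height $a_i+5h$ or above. By (6.3), it is therefore independent of the paths of $\omega'$ which start at height $a_i$ or above.

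These paths determine the events in (6.4) for $S_i$. Each of those events provides a connection to height $a_i+4r/5\ge t'+2R+2$. So on $C^r_t\setminus C^r_{t'}$, outside an event of probability $\beta$, Lemma 6.2 gives a contact with $y$ within distance $R+1$ of the $i$th range of heights. These contacts are distinct for different $i$. By (6.2),
$$\mathbb P_v[C^r_t]-\mathbb P_v[C^r_{t'}]\le\beta+\Lambda^{-1}D_v(C^r_{t'}).$$
Sum this over $t=r/4,2r/4,\dots$, up to $2n\ell$. There are at most $\ell^C$ terms. Averaging over $v\in[u-5\varepsilon,u-4\varepsilon]$, we get
$$\mathbb P_{u-5\varepsilon}[C^r_{2n\ell}]\ge\delta-\ell^C(\beta+C/\Lambda)\ge\delta/2 .$$

*Step 3.* Apply Proposition 5.3 to $C^r_{2n\ell}$ and the $n^{1/4}$ vertices directly below $o$. Each translate implies $\mathrm{Cr}(n\ell)$. Since $u'=u-6\varepsilon$, the theorem follows. ∎

## 7. Bounds for $u_G$ and the limit law

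The first bound uses a sparse subset of a vacant path, as Ráth [23] does on $\mathbb Z^k$.

**Lemma 7.1.** *We have $u_G\le C$.*

*Proof.* For $2^j\le2\ell$, let $N_j(x)=\{x\}\cup\{y:g(x,y)>4^{-j}\}$. By (2.1), times larger than $C^{j+1}$ contribute less than $4^{-j}/2$ to $g$. Summing the remaining part over $y$ gives $|N_j(x)|\le C^{j+1}$, with a new $C$. Also $N_j(x)\subset B(x,R)$.

Given a vacant path from level $0$ to level $n/\ell$, select vertices $x_1,\dots,x_k$ on it, where $k=\lceil\ell\rceil$. Let $x_1$ be its first vertex. If $2^j$ is the largest power of two dividing $i$, let $x_{i+1}$ be the vertex which follows the last visit to
$$\bigcup_{i-2^j<i'\le i}N_j(x_{i'}).$$
This is possible because $k(R+1)<n/\ell$. There are at most $C^{j+1}$ choices for $x_{i+1}$, and hence at most $ne^{Ck}$ possible sequences.

The predecessors of any index split into dyadic blocks of distinct sizes. A block of size $2^j$ contributes at most $2^{-j}$ to the sum of $g$. Thus $\sum_{i,i'}g(x_i,x_{i'})\le Ck$.

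Under $\bar\nu$, the time spent in $\{x_1,\dots,x_k\}$ therefore has integral $k$ and second moment at most $Ck$. So the paths which meet this set have $\nu$-mass at least $ck$, by Cauchy–Schwarz. Consequently $\mathbb P_v[\mathrm{Cr}(n/\ell)]\le ne^{Ck-cvk}$, with constants independent of $v$. ∎

The next lemma is proved in the Appendix.

**Lemma 7.2.** *There is $t_0>0$ such that $P_o[\hat T>t_0]\ge1/2$.*

**Theorem 7.3.** *Consider a sequence of finite connected vertex-transitive graphs of bounded degree, with $n\to\infty$. Assume* (1.1), *and either* (P) *or* (E). *Then $c\le u_G\le C$, and $T_G/(2d\,u_G^2n^2)$ converges in law to $\zeta$.*

*Proof.* The vertical coordinate of $X$ is a simple random walk with jump rate two. By the invariance principle for local times [6], $\mathsf L_t(\lfloor n\,\cdot\rfloor)$ converges in law, in the uniform norm, to the occupation density of $(B_{2t'})_{t'\le t}$, where $B$ is standard Brownian motion. Let $M_t$ be the supremum of this density. It is continuous in $t$, and has the law of $\sqrt tM_1$.

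Fix $t,u>0$. Suppose first that $u\ge u_G$ along a subsequence. Apply (3.2) to the intervals of a fine finite grid on the scale $n$, and use the continuity of the occupation density. Letting $\varepsilon\to0$, we get
$$\limsup P_o[\hat T>t]\le P[M_t\le u]. \tag{7.1}$$
Together with Lemma 7.2, this shows that $u_G\ge c$.

Suppose next that $u<u_G$ along a subsequence. Then Theorem 2.3 applies. Since $L\exp(-\ell^{1/10})\to0$, inequality (3.1) at intensities $u'\uparrow u$ gives
$$\liminf P_o[\hat T>t]\ge P[M_t<u]. \tag{7.2}$$

By (7.1) and (7.2), along any subsequence on which $u_G\to u_\infty$, the variable $\hat T$ converges in law to $\inf\{t:M_t\ge u_\infty\}$. By Brownian scaling, this has the law of $2u_\infty^2\zeta$. Finally, $X$ jumps at rate $d$, so $T_G/(dn^2\hat T)\to1$ in probability. ∎

**Remark 7.4.** (1) For $G=(\mathbb Z/N\mathbb Z)^k$, comparison with [19] shows that $du_G$ converges to the critical level $u_*(\mathbb Z^{k+1})$. We expect that $du_G\to u_*(G_\infty\times\mathbb Z)$ whenever the bases in Theorem 7.3 converge locally to $G_\infty$, but we have not proved this.

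(2) Assumptions (P) and (E) enter only through Theorem 2.3. Extending that theorem to the remaining transitive bases satisfying (1.1), such as lamplighter groups over cycles, would extend Theorem 7.3 to them.

## Appendix

We prove Lemma 7.2 by comparison with the Gaussian free field. The gain comes from entropic repulsion at the boundary of a sign cluster, an effect used on $\mathbb Z^2$ in [8].

Consider $G\times[-H,H]$, with bottom level $A$ and top level $B$. The effective conductance between them is $\mathcal C=n/(2H)$. Let $\psi$ have density proportional to $\exp(-\frac12\sum_{\text{edges}}(\nabla\psi)^2)$, with boundary values $a>0$ on $A$ and $a'>0$ on $B$.

We use the isomorphism of Lupu [20], in the form of [3, Proposition 2.4]. On the metric graph, take a loop soup of intensity $1/2$ and an independent Poisson process of boundary excursions. Excursions from $x$ to $y$ have intensity $\frac12\psi_x\psi_y$ times the excursion measure. Give sign $+$ to clusters which contain a boundary excursion, and independent fair signs to the others. Then the signed square root of twice the total local time has the law of $\psi$.

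Let $K$ be the set of interior vertices joined to $A$ through interior vertices with $\psi\le0$, themselves included. Let $W$ be the set of interior vertices outside $K$ which are adjacent to $K\cup A$. Let $F$ be the event that $K$ is not adjacent to $B$. Put
$$e(x)=1_F\,1_{x\in W}\ d\,P_x[\text{after its first jump, the walk hits }B\text{ before }A\cup K\cup W].$$
On $F$ we have $\sum_xe(x)\ge\mathcal C$, by monotonicity of conductance.

**Claim.** *With $\gamma=1/(6d)$, we have $E[e(x)\psi_x]\ge\gamma E[e(x)]$ for every $x$.*

*Proof.* Fix an interior neighbor $y$ of $x$. On $\{\psi_y<0<\psi_x\}$, all the local time at $y$ comes from loops which avoid $x$. The local time $t$ of these loops at $y$ has density proportional to $t^{-1/2}e^{-t/g_0}$, where $g_0\le1$ is the resistance from $y$ to $A\cup B\cup\{x\}$. Given $t$, their excursions away from $y$ form a Poisson process with intensity proportional to $t$; see [18, 20].

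Put $\Phi(t)=E[e(x)1_{\psi_y<0}\mid t]$. We show that $\Phi(\theta t)\ge\theta\Phi(t)$ for $\theta\in(0,1)$. Order the vertices with $y$ first, and let the random sign of a cluster be a coin attached to its first vertex. Retain each excursion from $y$ with probability $\theta$.

If $e(x)1_{\psi_y<0}>0$, this thinning only shrinks the negative set, and it changes no sign outside the cluster of $y$. So $e(x)$ does not decrease, provided that $x$ remains in $W$. This is automatic if $x$ is adjacent to $A$. Otherwise, take a negative path from $A$ to a neighbor of $x$. If the path avoids the cluster of $y$, it survives.

If the path meets that cluster, let $y'$ be its first vertex there. Some chain of loops joins $y$ to $y'$ using at most one excursion from $y$: start the chain at its last loop through $y$. With probability at least $\theta$ this chain survives, and then $y\in K$ and $x\in W$.

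Thus $\Phi(t)/t$ is nonincreasing. Under the weight $e(x)1_{\psi_y<0}$, the variable $\psi_y^2/2$ is therefore dominated by a Gamma$(3/2)$ variable. Hence $E[e(x)\psi_y^-]\le2E[e(x)]$.

The weight $e(x)$ depends only on signs. Given the other values and $\psi_x>0$, the variable $\psi_x$ dominates the law on $(0,\infty)$ with density proportional to $e^{-dt^2/2-\Sigma t}$, where $\Sigma=\sum_{y\sim x}\psi_y^-$. This density is at most $\sqrt d+\Sigma$, so its mean is at least $1/(2\sqrt d+2\Sigma)$. Jensen's inequality proves the claim. ∎

*Proof of Lemma 7.2.* Fix $a=\gamma/2$. The function $q(a')=P[F]e^{-(a'-a)^2\mathcal C/2}$ is proportional to the unnormalized Gaussian integral over $F$. Differentiate it, and use the Markov property given the field on $K\cup W$, together with reversibility. For $a'\le\gamma$, the claim gives
$$\frac{q'(a')}{q(a')}=E\Big[\sum_xe(x)(\psi_x-a')\ \Big|\ F\Big]\ge(\gamma-a')\,\mathcal C .$$
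Since $q(\gamma)\le1$, we get $P[F]\le e^{-\gamma^2\mathcal C/8}$ when $a'=a$.

With these boundary values, some boundary excursion reaches level $0$ with probability $1-e^{-2a^2\mathcal C}$. From there it continues as a simple random walk, and $\psi>0$ on its trace. If this trace disconnects the cylinder, then $F$ occurs. By transitivity, the starting point on level $0$ is irrelevant. So for $H\le n$,
$$P_o[X\text{ disconnects the cylinder before reaching }\pm H]\le Ce^{-cn/H}.$$
Take $H$ to be a small multiple of $n$, so that this is at most $1/4$. Then choose $t_0$ so that the walk reaches $\pm H$ by time $t_0n^2$ with probability at most $1/4$. ∎
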